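\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\T}{\mathcal{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\co}{\mathfrak{o}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ha}{\mathrm{ha}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\schur}{\mathbb{S}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Entire theta operators by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

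\begin{document}

\begin{abstract}
Eischen and Mantovan proved that on a PEL Shimura variety of type A or C, at an unramified prime $p$, the mod $p$ Maass--Shimura operators continue from the $\mu$-ordinary locus to the whole special fiber once they are multiplied by Hasse invariants. They also constructed a second family of entire operators, with non-symmetric weight shifts. We give a short proof of both theorems. Cramer's rule recovers the canonical splitting of the Hodge filtration from the minors of Verschiebung, and the quotient rule then bounds the poles of all iterates. The argument removes the original restriction to good weights and lowers the power of the Hasse invariant in the first theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derivation $q\,d/dq$ does not preserve classical modular forms, but Serre and Swinnerton-Dyer showed that it preserves their reductions mod $p$. Katz gave a geometric reason \cite{Katz}: the derivation comes from the unit root splitting of the Hodge filtration over the ordinary locus, and the Hasse invariant clears the poles of that splitting.

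Let $X$ be the special fiber of a unitary or symplectic PEL Shimura variety at an unramified prime. Its ordinary locus may be empty, and one works instead over the $\mu$-ordinary locus $S$. There one has $p$-adic Maass--Shimura operators $\CD^\lambda$, which raise the weight by a symmetric weight $\lambda$. In \cite{EM}, Eischen and Mantovan continue their reductions from $S$ to $X$, provided that the weights involved are \emph{good}. This means that they are scalar at each embedding where the signature is not the least positive one in its Frobenius orbit.

We reprove the two main theorems of \cite{EM}, without that hypothesis. Write $E$ for the product of the partial Hasse invariants of Goldring and Nicole, and $\kappa_\ha$ for its weight.

\begin{mainthm}[Rough version of Theorem \ref{continuation}: analytic continuation]\label{ThmI}
For every weight $\kappa$ and every symmetric weight $\lambda$, the operator $E^{|\lambda|/2}\cdot\CD^\lambda$ on mod $p$ forms of weight $\kappa$ extends from $S$ to a differential operator $\Theta^\lambda$ on $X$.
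\end{mainthm}

Inserting Verschiebung after each differentiation moves the added weight along Frobenius orbits. This gives the second family of operators.

\begin{mainthm}[Rough version of Theorem \ref{twisted}: twisted theta operators]\label{ThmII}
For every weight $\kappa$ and every simple symmetric weight $\lambda$, there is a theta operator $\tilde\Theta^\lambda$ on $X$ that raises the weight $\kappa$ by $(|\lambda|/2)\kappa_\ha+\tilde\lambda$, where $\tilde\lambda$ is the twist \eqref{twistweight} of $\lambda$. This shift is not symmetric if $\lambda$ is nonzero on a Frobenius orbit along which the signature varies.
\end{mainthm}

As in \cite{EM}, the precise versions use only the partial Hasse invariants at a prescribed set of embeddings. They imply \cite[Theorems 5.0.1, 5.1.1, and 6.4.3]{EM}.

\subsection{The simplification and its relationship with earlier work}

The proof in \cite{EM} continues the splitting of the Hodge filtration in two different ways. For scalar weights it uses the divided exterior power of Frobenius from \cite{GN}. For vector weights it uses a second divisibility lemma to produce a Hasse--Witt matrix, and takes the adjugate. That matrix is available only at certain embeddings, which is the origin of good weights. Differentiation need not preserve goodness, so the operators of higher order require a further construction, in two cases, which costs an extra power of the Hasse invariants. The second theorem is then reached through the graded (``OMOL'') sheaves of the slope filtration.

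We replace these steps by two observations.
\begin{enumerate}
\item A projection onto a subbundle of rank $a$ can be read off \emph{linearly} from its $a$th exterior power. This is Cramer's rule. The scalar case therefore already gives the whole splitting, at every embedding.
\item By the quotient rule, each differentiation adds at most one Hasse invariant to the denominator, whatever linear maps are inserted in between. Both theorems are instances of this statement (Proposition \ref{iterate}).
\end{enumerate}
No result of \cite{EM} is used. Besides standard facts on de Rham cohomology and Schur modules, we quote three results, all of which underlie the statements themselves: $S$ is dense, the Hasse invariants do not vanish on $S$, and the splitting that defines $\CD^\lambda$ exists over $S$.

Several ingredients are due to others. The overall strategy is Katz's. The adjugate was brought to this problem by Eischen, Flander, Ghitza, Mantovan, and McAndrew \cite{EFGMM}, who treat the case of a nonempty ordinary locus; La Porta \cite{LaPorta} phrases their method in terms of Verschiebung. Our use of Cramer's rule is a form of that idea which needs no Hasse--Witt matrix. Lemma \ref{divide} is the transpose of \cite[Lemmas 3.1 and 3.2]{GN}, and a local treatment with Verschiebung was given by Hernandez \cite{Hernandez}. The identity in Lemma \ref{topwedge} is \cite[Proposition 4.1.3]{EM}. We prove both lemmas directly. Twisting by Verschiebung goes back to de Shalit and Goren \cite{dSG1,dSG2}, and we follow the general form given to it in \cite{EM}.

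More recently, Ortiz \cite{Ortiz} has constructed a much larger family of theta operators for Shimura varieties of Hodge type, using the flag space, its Hasse invariants, and Verma modules. Graham, van Hoften, and Howe \cite{GHH} develop the $p$-adic operators on $\mu$-ordinary Igusa varieties. We need neither theory, and we know of no earlier proof of Theorems \ref{continuation} and \ref{twisted} for all weights.

\subsection{Structure of the paper}
Sections \ref{background} and \ref{operators} fix notation and recall the definition of $\CD^\lambda$. Section \ref{splitting} continues the splitting to $X$. Section \ref{analytic} deduces Theorem \ref{ThmI}, and Section \ref{new} deduces Theorem \ref{ThmII}.

\section{Background and setup}\label{background}

This section introduces the Shimura variety, its automorphic sheaves, and its Hasse invariants. The setting is that of \cite{EM}.

\subsection{Shimura varieties}
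Let $\F=\overline{\F}_p$ and $\W=W(\F)$. Fix a PEL datum of unitary or symplectic type that is unramified at $p$, and a neat level that is hyperspecial at $p$. Let $\mathcal X$ be the associated smooth moduli scheme over $\W$ \cite{Kottwitz,Lan}, and let $X$ be its special fiber.

Let $F$ be the center of the simple algebra in the datum, and let $\T=\mathrm{Hom}(\CO_F,\W)$. The Frobenius $\sigma$ of $\W$ acts on $\T$. We write $\co_\tau$ for the orbit of $\tau$, $e_\tau$ for its size, and $\tau^*$ for the complex conjugate of $\tau$. In the unitary case, $\Sigma_F\subset\T$ denotes a CM type. In the symplectic case, $\tau^*=\tau$ and $\Sigma_F=\T$.

Let $H$ be the first de Rham cohomology of the universal abelian scheme, with Gauss--Manin connection $\nabla$ and Hodge subbundle $\omega$. Denote their $\tau$-components by $\omega_\tau\subseteq H_\tau$. (The algebra is split at $p$, and as usual we remove multiplicities by Morita equivalence.) Put $a_\tau=\operatorname{rank}\omega_\tau$ and $|\omega_\tau|=\bigwedge^{a_\tau}\omega_\tau$. In the unitary case $a_\tau+a_{\tau^*}=n$ is independent of $\tau$. The Kodaira--Spencer isomorphism reads
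\begin{equation}\label{KS}
\Omega^1_{\mathcal X/\W}\simeq\bigoplus_{\tau\in\Sigma_F}\omega_\tau^2,
\qquad
\omega_\tau^2:=\begin{cases}\omega_\tau\otimes\omega_{\tau^*}&\text{(unitary case)},\\ \Sym^2\omega_\tau&\text{(symplectic case)}.\end{cases}
\end{equation}

\subsection{Weights and automorphic sheaves}\label{weights}
Let $J=\prod_{\tau\in\T}\GL_{a_\tau}$. An algebraic representation $\rho$ of $J$ over $\W$ or $\F$ gives a vector bundle $\omega^\rho$ on $\mathcal X$ or $X$, by applying $\rho$ to the transition matrices of the $\omega_\tau$. For $\Sigma\subseteq\T$, we say that $\rho$ is \emph{supported at $\Sigma$} if it is trivial on the factors with $\tau\notin\Sigma$.

A \emph{weight} is a tuple $\kappa=(\kappa_\tau)_{\tau\in\T}$, where $\kappa_\tau$ is a partition with at most $a_\tau$ parts. Let $|\kappa_\tau|$ be the sum of the parts, and let $|\kappa|=\sum_\tau|\kappa_\tau|$. The sheaf of forms of weight $\kappa$ is $\omega^\kappa=\bigotimes_\tau\schur_{\kappa_\tau}(\omega_\tau)$, where $\schur$ denotes the Schur functor. Its representation is supported at $\Sigma$ when $\kappa_\tau=0$ for all $\tau\notin\Sigma$, and we then say the same of $\kappa$.

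In the unitary case, a nonzero weight $\lambda$ is \emph{symmetric} if $\lambda_\tau=\lambda_{\tau^*}$ as partitions for all $\tau$, and we put $m_\tau=|\lambda_\tau|$. In the symplectic case we ask only that each $|\lambda_\tau|$ be even, and we put $m_\tau=|\lambda_\tau|/2$. In both cases $\sum_{\tau\in\Sigma_F}m_\tau=|\lambda|/2$.

\subsection{The $\mu$-ordinary locus and the partial Hasse invariants}
The $\mu$-ordinary locus $S$ is open and dense in $X$ \cite[(1.6.2)]{Wedhorn}. Since $X$ is reduced, a morphism or differential operator between vector bundles has at most one extension from $S$ to $X$. The existence of an extension is therefore a local question. Let $\mathcal S$ be the formal completion of $\mathcal X$ along $S$.

A \emph{chart} is an affine open $\operatorname{Spf}R$ of the $p$-adic completion of $\mathcal X$, together with a $\sigma$-linear lift $\phi\colon R\to R$ of Frobenius. By smoothness, charts cover $X$, and $R$ has no $p$-torsion. On a chart, the Dieudonn\'e crystal \cite{BBM} provides horizontal linear maps
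\[
\Fr\colon\phi^*H_\tau\to H_{\sigma\tau},\qquad V\colon H_{\sigma\tau}\to\phi^*H_\tau,\qquad \Fr\circ V=p,\quad V\circ\Fr=p.
\]
The maps $\Fr$ and $V$ are adjoint for the polarization pairing. Modulo $p$, the map $V$ is defined on all of $X$ and has image $\omega_\tau^{(p)}$. Here $\mathcal F^{(p^j)}$ is the pullback of $\mathcal F$ by the $j$th power of absolute Frobenius. Thus
\begin{equation}\label{imageV}
V(H_{\sigma\tau})\subseteq\phi^*\omega_\tau+p\,\phi^*H_\tau .
\end{equation}
We write $V^j\colon H_{\sigma^j\tau}\to\phi^{j*}H_\tau$ for the composite of $j$ successive pullbacks of $V$, and define $\Fr^j$ similarly.

Set
\[
c_\tau=\sum_{\tau'\in\co_\tau}\max(0,\,a_\tau-a_{\tau'}).
\]
The partial Hasse invariant $E_\tau\in H^0(X,|\omega_\tau|^{p^{e_\tau}-1})$ of \cite[Definition 3.3]{GN}, indexed as in \cite{EM}, is the map induced mod $p$ by $p^{-c_\tau}\bigwedge^{a_\tau}\Fr^{e_\tau}$ on the quotient $\bigwedge^{a_\tau}(H_{\tau^*}/\omega_{\tau^*})=|\omega_\tau|^{-1}$ of $\bigwedge^{a_\tau}H_{\tau^*}$. We use the transpose of this definition:
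\begin{equation}\label{Hasse}
E_\tau=\Bigl(p^{-c_\tau}{\ext^{a_\tau}}V^{e_\tau}\bmod p\Bigr)\Big|_{|\omega_\tau|}\colon\ |\omega_\tau|\longrightarrow|\omega_\tau|^{(p^{e_\tau})}=|\omega_\tau|^{p^{e_\tau}}.
\end{equation}
Lemma \ref{divide} will reprove that this expression makes sense. Each $E_\tau$ is nowhere zero on $S$. In the unitary case this is \cite[Theorem 1.1]{GN}. In the symplectic case it holds because $c_\tau=0$ and $S$ is the ordinary locus.

For $\Sigma\subseteq\T$, put $E_\Sigma=\prod_{\tau\in\Sigma}E_\tau$, and let $\kappa_{\ha,\Sigma}$ be its weight. Thus $E=E_\T$ and $\kappa_\ha=\kappa_{\ha,\T}$.

\section{Differential operators over the $\mu$-ordinary locus}\label{operators}

We recall the operators that are to be continued. Let $\mathbf e$ be the least common multiple of the $e_\tau$. Over $\mathcal S$ there is a canonical decomposition
\[
H_\tau=\omega_\tau\oplus U_\tau
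\]
in which $U_\tau$ is horizontal and stable under $\Fr^{\mathbf e}$ \cite[Proposition 5.2.1]{EMfam}. In the ordinary case, $U_\tau$ is the unit root part. Stability means that $\Fr^{\mathbf e}(\phi^{\mathbf e*}U_\tau)\subseteq U_\tau$; as $U_\tau$ is horizontal, this condition does not depend on $\phi$.

Let $\pi_\tau\colon H_\tau\to\omega_\tau$ be the projection along $U_\tau$. Then $(\pi_\tau\otimes1)\circ\nabla$ is a connection on $\omega_\tau$ over $\mathcal S$. These connections induce a connection $\CD$ on every $\omega^\rho$, given on tensor constructions by the Leibniz rule. Explicitly, choose local bases of the $\omega_\tau$, and let $A_\tau$ be the matrix of $1$-forms of $(\pi_\tau\otimes1)\circ\nabla$. In the resulting trivialization of $\omega^\rho$,
\begin{equation}\label{local}
\CD f=df+\sum_{\tau\in\T}d\rho(A_\tau)f,
\end{equation}
where $d\rho$ is the representation of the Lie algebra of $J$. If $\rho$ is supported at $\Sigma$, only the terms with $\tau\in\Sigma$ occur.

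For $\tau\in\Sigma_F$, let $\CD_\tau\colon\omega^\rho\to\omega^\rho\otimes\omega_\tau^2$ be the $\tau$-component of $\CD$ under \eqref{KS}. Given a symmetric weight $\lambda$, put $m=|\lambda|/2$, and fix a list $\tau_1,\dots,\tau_m$ in which each $\tau\in\Sigma_F$ appears $m_\tau$ times. The $p$-adic Maass--Shimura operator is
\begin{equation}\label{MS}
\CD^\lambda=\pr\circ\CD_{\tau_m}\circ\cdots\circ\CD_{\tau_1}\colon\omega^\kappa\to\omega^{\kappa+\lambda},
\end{equation}
where $\pr\colon\omega^\kappa\otimes\omega^2_{\tau_1}\otimes\cdots\otimes\omega^2_{\tau_m}\to\omega^\kappa\otimes\omega^\lambda\to\omega^{\kappa+\lambda}$ is given by Young symmetrizers. We use only that $\pr$ is linear and defined on all of $\mathcal X$, so its normalization plays no role. From now on, $\CD$, $\CD_\tau$, and $\CD^\lambda$ denote the operators in characteristic $p$, over $S$.

\section{The Hodge--de Rham splitting in characteristic $p$}\label{splitting}

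In this section we show that a single partial Hasse invariant clears the poles of $\pi_\tau$.

\begin{thm}\label{poles}
For every $\tau\in\T$, the morphism $E_\tau\cdot\pi_\tau$ extends from $S$ to a morphism $H_\tau\to\omega_\tau\otimes|\omega_\tau|^{p^{e_\tau}-1}$ on $X$.
\end{thm}

We may assume $a_\tau>0$ and work on a chart. Write $a=a_\tau$, $e=e_\tau$, and $c=c_\tau$.

\begin{lem}\label{divide}
The map $\bigwedge^aV^e\colon\bigwedge^aH_\tau\to\phi^{e*}\bigwedge^aH_\tau$ is divisible by $p^c$. The reduction $\Psi$ of $p^{-c}\bigwedge^aV^e$ modulo $p$ takes values in the line bundle $|\omega_\tau|^{(p^e)}$.
\end{lem}

\begin{proof}
Let $\tau'\in\co_\tau$. By \eqref{imageV}, a wedge of $a$ elements of $V(H_{\sigma\tau'})$ has the form
\[
(y_1+pz_1)\wedge\cdots\wedge(y_a+pz_a),\qquad y_i\in\phi^*\omega_{\tau'} .
\]
When this is expanded, the terms with more than $a_{\tau'}$ of the $y_i$ vanish. So $\bigwedge^aV$ is divisible by $p^{\max(0,a-a_{\tau'})}$ on $\bigwedge^aH_{\sigma\tau'}$. Now $\bigwedge^aV^e$ is a composite of pullbacks of these maps, one for each $\tau'\in\co_\tau$, and we divide each factor separately. The factor applied last is the one with $\tau'=\tau$. It is not divided at all, and modulo $p$ its image lies in $|\omega_\tau|^{(p^e)}$.
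\end{proof}

\begin{lem}\label{topwedge}
Over $S$ we have $\Psi=E_\tau\cdot\bigwedge^a\pi_\tau$.
\end{lem}

\begin{proof}
Over $\mathcal S$, write $\bigwedge^aH_\tau=|\omega_\tau|\oplus N$, where $N=U_\tau\wedge\bigwedge^{a-1}H_\tau$ is the kernel of $\bigwedge^a\pi_\tau$. The two sides agree on $|\omega_\tau|$ by \eqref{Hasse}, so we must show that $\Psi(N)=0$.

The map $\Fr^{\mathbf e}$ is block triangular for $H_\tau=\omega_\tau\oplus U_\tau$. Hence so is $V^{\mathbf e}=p^{\mathbf e}(\Fr^{\mathbf e})^{-1}$, that is, $V^{\mathbf e}(U_\tau)\subseteq\phi^{\mathbf e*}U_\tau$. Put $r=\mathbf e/e$. Since there is no $p$-torsion, $p^{-rc}\bigwedge^aV^{\mathbf e}$ maps $N$ into the direct summand $\phi^{\mathbf e*}N$. By Lemma \ref{divide} and \eqref{Hasse}, its reduction is the composite
\[
{\ext^a}H_\tau\xrightarrow{\ \Psi\ }|\omega_\tau|^{(p^e)}\longrightarrow|\omega_\tau|^{(p^{2e})}\longrightarrow\cdots\longrightarrow|\omega_\tau|^{(p^{\mathbf e})},
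\]
in which the $r-1$ unlabeled arrows are Frobenius pullbacks of $E_\tau$. So the composite sends $N$ into $N^{(p^{\mathbf e})}\cap|\omega_\tau|^{(p^{\mathbf e})}=0$. The unlabeled arrows are isomorphisms over $S$, and therefore $\Psi(N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Near any point of $X$, choose a basis $w_1,\dots,w_a$ of $\omega_\tau$, and let $s$ be a section of $H_\tau$. Over $S$, write $\pi_\tau(s)=\sum_is_iw_i$. Since $\pi_\tau$ fixes each $w_j$, Lemma \ref{topwedge} gives
\begin{equation}\label{Cramer}
E_\tau s_i\cdot w_1\wedge\cdots\wedge w_a=\Psi(w_1\wedge\cdots\wedge w_{i-1}\wedge s\wedge w_{i+1}\wedge\cdots\wedge w_a).
\end{equation}
By Lemma \ref{divide}, the right side is a regular section of $|\omega_\tau|^{p^e}$ on the whole neighborhood. Hence each $E_\tau s_i$ extends.
\end{proof}

\begin{rmk}
In a basis of $H_\tau$ that extends $w_1,\dots,w_a$, formula \eqref{Cramer} expresses each entry of $\pi_\tau$ as a ratio of two $a\times a$ minors of $V^e$, both divided by $p^c$. Only the minors are divided by $p$, never the matrix itself. This is why no condition on $a_\tau$ appears.
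\end{rmk}

\section{Analytic continuation of the mod $p$ operators}\label{analytic}

We now prove the precise form of Theorem \ref{ThmI}.

\begin{thm}\label{continuation}
Let $\Sigma\subseteq\T$, and let $\kappa$ be any weight supported at $\Sigma$.
\begin{enumerate}
\item For every $\tau\in\Sigma_F$, the operator $E_\Sigma\cdot\CD_\tau$ extends uniquely to a differential operator on $X$,
\[
\Theta_{\Sigma,\tau}\colon\omega^\kappa\to\omega^{\kappa+\kappa_{\ha,\Sigma}}\otimes\omega_\tau^2 .
\]
\item For every symmetric weight $\lambda$ supported at $\Sigma$, the operator $E_\Sigma^{|\lambda|/2}\cdot\CD^\lambda$ extends uniquely to a differential operator on $X$,
\[
\Theta_\Sigma^\lambda\colon\omega^\kappa\to\omega^{\kappa+\lambda+(|\lambda|/2)\kappa_{\ha,\Sigma}} .
\]
\end{enumerate}
\end{thm}

It is a special case of the following statement, which will also give Theorem \ref{ThmII}.

\begin{prop}\label{iterate}
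Let $\rho_0,\dots,\rho_m$ be representations of $J$ over $\F$, with $\rho_0,\dots,\rho_{m-1}$ supported at $\Sigma$. For $1\le i\le m$, let $u_i\colon\omega^{\rho_{i-1}}\otimes\Omega^1_X\to\omega^{\rho_i}$ be an $\CO_X$-linear map, and put $L_i=u_i\circ\CD$. Then $E_\Sigma^m\cdot L_m\circ\cdots\circ L_1$ extends uniquely from $S$ to a differential operator
\[
\omega^{\rho_0}\to\omega^{\rho_m}\otimes\omega^{m\kappa_{\ha,\Sigma}}
\]
on $X$, of order at most $m$.
\end{prop}

\begin{proof}
Work on an open subset of $X$ where the $\omega_\tau$ have bases, so that $E_\Sigma$ becomes a function $h$. By Theorem \ref{poles}, the matrix $hA_\tau$ is regular for every $\tau\in\Sigma$. By \eqref{local} and the quotient rule,
\[
h^iL_i(h^{1-i}f)=u_i\Bigl(h\,df+\sum_{\tau\in\Sigma}d\rho_{i-1}(hA_\tau)f-(i-1)f\otimes dh\Bigr).
\]
So $h^iL_ih^{1-i}$ is an operator of order at most one with regular coefficients. It remains to note that
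\[
h^mL_m\cdots L_1=(h^mL_mh^{1-m})\cdots(h^2L_2h^{-1})(hL_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuation}]
For (1), take $m=1$ and $L_1=\CD_\tau$ in Proposition \ref{iterate}. For (2), take $L_i=\CD_{\tau_i}$ as in \eqref{MS}, so that $\omega^{\rho_i}=\omega^\kappa\otimes\omega_{\tau_1}^2\otimes\cdots\otimes\omega_{\tau_i}^2$. Since $\lambda$ is symmetric and supported at $\Sigma$, both $\tau_i$ and $\tau_i^*$ lie in $\Sigma$. Thus every $\rho_i$ is supported at $\Sigma$. Apply the proposition and compose with $\pr$.
\end{proof}

\begin{rmk}
For good $\kappa$, part (1) is \cite[Theorem 5.1.1]{EM}. Under goodness hypotheses on $\kappa$ and $\lambda$, \cite[Theorem 5.0.1]{EM} extends $E^{\|\lambda'\|}E_\Sigma^{|\lambda|/2}\cdot\CD^\lambda$, where $E^{\|\lambda'\|}$ is a further product of nonnegative powers of the $E_\tau$. That statement follows by multiplying $\Theta_\Sigma^\lambda$ by $E^{\|\lambda'\|}$. In \cite[Corollary 5.1.3]{EM}, the extra factor is removed under the assumption that all symmetric weights supported at $\Sigma$ are good.
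\end{rmk}

\section{Entire operators with non-symmetric weight shifts}\label{new}

In this section we are in the unitary case. We obtain Theorem \ref{ThmII} from Proposition \ref{iterate} by building Verschiebung into the maps $u_i$.

\subsection{The Verschiebung twist}
For each orbit $\co$ such that $0<a_\tau<n$ for all $\tau\in\co$, choose $\tau_\co\in\co$ with $a_{\tau_\co}$ minimal. Let $\Upsilon$ be the set of these $\tau_\co$, and assume that it is nonempty. A symmetric weight $\lambda$ is \emph{simple} if it vanishes outside these orbits and if, on each of them, every $\lambda_\tau$ has at most $a_{\tau_\co}$ parts. Its twist $\tilde\lambda$ is the weight supported at $\Upsilon$ given by
\begin{equation}\label{twistweight}
\tilde\lambda_{\tau_\co}=\sum_{0\le j<\#\co}p^j\lambda_{\sigma^j\tau_\co}.
\end{equation}
For $\tau=\sigma^j\tau_\co$ with $0\le j<\#\co$, define on $X$
\[
\uo_\tau=\omega_{\tau_\co}^{(p^j)},\qquad v_\tau=V^j\colon\omega_\tau\to\uo_\tau .
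\]
The bundle $\uo_\tau$ is attached to the representation $(g_{ik})\mapsto(g_{ik}^{p^j})$ of $\GL_{a_{\tau_\co}}$, which is supported at $\Upsilon$. For $\tau\in\Sigma_F$ in one of these orbits, put
\[
\tilde\CD_\tau=(1\otimes v_\tau\otimes v_{\tau^*})\circ\CD_\tau\colon\ \omega^\rho\to\omega^\rho\otimes\uo_\tau\otimes\uo_{\tau^*}.
\]

To pass from the $\uo_\tau$ to $\omega^{\tilde\lambda}$, we recall the polynomial model of Schur modules, which is valid over any ring \cite[\S8.1]{Fulton}. Let $M$ be free of rank $a$. For $y\in M$, let $y^{[i]}\in\Sym(M^{\oplus a})$ be the copy of $y$ in the $i$th summand. Fill the Young diagram of a partition $\nu$ with elements of $M$. To a column with entries $y_1,\dots,y_\ell$ attach $\det(y_k^{[i]})_{1\le i,k\le\ell}$, and multiply over the columns. These products span $\schur_\nu(M)\subseteq\Sym(M^{\oplus a})$, and they define the projection $M^{\otimes|\nu|}\to\schur_\nu(M)$.

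Multiplication of polynomials gives $\schur_\nu(M)\otimes\schur_{\nu'}(M)\to\schur_{\nu+\nu'}(M)$. In characteristic $p$, raising to the power $p^j$ is additive, and so gives a linear map $\schur_\nu(M)^{(p^j)}\to\schur_{p^j\nu}(M)$. For simple $\lambda$ and $\tau=\sigma^j\tau_\co$, we thus have maps
\[
\uo_\tau^{\otimes|\lambda_\tau|}\to\schur_{\lambda_\tau}(\omega_{\tau_\co})^{(p^j)}\to\schur_{p^j\lambda_\tau}(\omega_{\tau_\co}),
\]
where the boxes of $\lambda_\tau$ and $\lambda_{\tau^*}$ are filled in the same order. Multiplying these together, and then by $\omega^\kappa$, gives an $\CO_X$-linear map
\[
\widetilde\pr\colon\omega^\kappa\otimes\bigotimes_{\tau}\uo_\tau^{\otimes|\lambda_\tau|}\to\omega^\kappa\otimes\omega^{\tilde\lambda}\to\omega^{\kappa+\tilde\lambda}.
\]
With $\tau_1,\dots,\tau_m$ as in \eqref{MS}, define over $S$
\[
\tilde\CD^\lambda=\widetilde\pr\circ\tilde\CD_{\tau_m}\circ\cdots\circ\tilde\CD_{\tau_1}\colon\omega^\kappa\to\omega^{\kappa+\tilde\lambda}.
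\]

\subsection{Analytic continuation of the twisted operators}
In the next statement, $\lambda$ need not be supported at $\Sigma$.

\begin{thm}\label{twisted}
Let $\Upsilon\subseteq\Sigma\subseteq\T$, let $\kappa$ be any weight supported at $\Sigma$, and let $\lambda$ be a simple symmetric weight. Then $E_\Sigma^{|\lambda|/2}\cdot\tilde\CD^\lambda$ extends uniquely to a differential operator on $X$,
\[
\tilde\Theta_\Sigma^\lambda\colon\omega^\kappa\to\omega^{\kappa+(|\lambda|/2)\kappa_{\ha,\Sigma}+\tilde\lambda}.
\]
If $\lambda$ is nonzero on an orbit $\co$ on which $a_\tau$ is not constant, then neither $\tilde\lambda$ nor $(|\lambda|/2)\kappa_{\ha,\Sigma}+\tilde\lambda$ is symmetric.
\end{thm}

\begin{proof}
Take $L_i=\tilde\CD_{\tau_i}$ in Proposition \ref{iterate}. Each $\omega^{\rho_i}$ is a tensor product of $\omega^\kappa$ and bundles $\uo_\tau$, so $\rho_i$ is supported at $\Sigma$. Composing the resulting extension with $\widetilde\pr$ gives $\tilde\Theta^\lambda_\Sigma$.

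For the last claim, $a_{\tau_\co^*}=n-a_{\tau_\co}$ is maximal in its orbit and is not minimal there, so $\tau_\co^*\notin\Upsilon$. Thus $\tilde\lambda$ vanishes at $\tau_\co^*$ but not at $\tau_\co$. The parts of $\kappa_{\ha,\Sigma}$ equal $p^{\#\co}-1$ at $\tau_\co$, and are at most this at $\tau_\co^*$. So both weights have a larger first part at $\tau_\co$ than at $\tau_\co^*$.
\end{proof}

\subsection{Complements}
Theorems \ref{ThmI} and \ref{ThmII} are now proved. We close by comparing $\tilde\Theta^\lambda_\Sigma$ with the construction in \cite{EM}, and by giving a condition under which it is nonzero.

\begin{rmk}
In \cite[\S6.4]{EM}, one multiplies by $E_\Sigma$ after each differentiation, rather than once at the end. This makes no difference, because $\CD E_\tau=0$. To see this, put $q=p^{e_\tau}$ and $w=w_1\wedge\cdots\wedge w_a$, and write $E_\tau=h\,w^{q-1}$, so that $\Psi(w)=h\,w^q$. The map $\Psi$ is horizontal because $V$ is, and $w^q$ is horizontal because it is a Frobenius pullback. By Lemma \ref{topwedge},
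\[
w^q\otimes dh=(\Psi\otimes1)(\nabla w)=w^q\otimes h\operatorname{tr}A_\tau .
\]
Hence $\CD E_\tau=w^{q-1}\otimes\bigl(dh+(q-1)h\operatorname{tr}A_\tau\bigr)=0$.
\end{rmk}

\begin{prop}
If $|\lambda_\tau|<p$ for all $\tau$, then $\tilde\Theta_\Sigma^\lambda$ has order exactly $|\lambda|/2$. In particular, the operators with $|\lambda|=2$ are nonzero maps of sheaves for every $p$.
\end{prop}

\begin{proof}
Fix a closed point $x\in S$. Let $\tau_\co\in\Upsilon$ and $e=\#\co$. Since $c_{\tau_\co}=0$, the map $V^e\colon\omega_{\tau_\co}\to\omega_{\tau_\co}^{(p^e)}$ has determinant $E_{\tau_\co}$, so it is bijective at $x$. For $\tau=\sigma^j\tau_\co$ it factors as $v_\tau^{(p^{e-j})}\circ V^{e-j}$. Hence $v_\tau$ is surjective at $x$.

Choose a basis $(b_{\co,k})$ of each fiber $\omega_{\tau_\co}(x)$, and let $(b_{\tau,k})$ be the induced basis of $\uo_\tau(x)$. For $\tau\in\Sigma_F$ with $m_\tau>0$, choose a function $g_\tau$ vanishing at $x$ such that $dg_\tau(x)$ lies in $\omega_\tau^2(x)$ and maps to $\xi_\tau=\sum_kb_{\tau,k}\otimes b_{\tau^*,k}$. Here $k$ runs up to the smaller of the two ranks. Let $f$ be a local section of $\omega^\kappa$ with $f(x)\neq0$. By the Leibniz rule,
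\[
\tilde\CD^\lambda\Bigl(f\prod_\tau g_\tau^{m_\tau}\Bigr)(x)=\Bigl(\prod_\tau m_\tau!\Bigr)\,f(x)\cdot Q,
\]
where $Q\in\omega^{\tilde\lambda}(x)$ is the image of $\bigotimes_\tau\xi_\tau^{\otimes m_\tau}$, and the product is taken in a polynomial ring over $\F$.

Evaluate the polynomial $Q$ at $b_{\co,k}^{[i]}=\delta_{ik}$. For $\tau\in\Sigma_F$, a column of $\lambda_\tau$ of length $\ell$ and the matching column of $\lambda_{\tau^*}$ together contribute the factor $\sum_{\gamma\in\mathfrak S_\ell}\operatorname{sgn}(\gamma)^2=\ell!$. Since $\ell\le m_\tau<p$, we get $Q\ne0$, and the displayed value is nonzero. An operator of order less than $|\lambda|/2$ would have given zero.
\end{proof}

\end{document}
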